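\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Abb}{\mathbb A}
\newcommand{\Ta}{\mathbb T_\alpha}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\su}{\mathsf u}
\newcommand{\sw}{\mathsf w}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\tor}{\widehat{\mathfrak t}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}

\begin{document}
\title{Basepoints, crossing changes and the unknotting number}
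\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi and Eftekhary extracted from the knot Floer complex three invariants
$\fl^-(K)$, $\fl^+(K)$ and $\fl(K)$, which bound the signed and unsigned
unknotting numbers of a knot $K$ from below. We give a short proof of their
theorem. Two knots which differ at one crossing are presented by the same doubly
pointed Heegaard diagram, except for the position of one basepoint. In this
diagram the crossing change maps are diagonal: they multiply each generator
either by $1$ or by a variable. No polygon counts, cobordism maps or additional
basepoints are used.
\end{abstract}
\maketitle

\section{Introduction}
Every knot $K\subset S^3$ can be turned into the unknot by changing crossings,
and the least number of changes that suffices is its \emph{unknotting number}
$u(K)$. Call a change \emph{negative} if it replaces a positive crossing by a
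negative one, and \emph{positive} otherwise. If we minimize only the number of
negative changes, or only the number of positive ones, we obtain the invariants
$u^-(K)$ and $u^+(K)$. We write $-K$ for the mirror of $K$.

The invariants $\tau$, $\nu^-$ and $\Upsilon$ of \cite{OS-tau,HW,OSS-ups} bound
$u(K)$ by way of the four-ball genus, and so they say nothing about slice knots.
Alishahi and Eftekhary \cite{AE} found bounds $\fl^\pm(K)$ and $\fl(K)$ without
this defect. These measure how far the knot Floer complex $\CF(K)$, a complex over
$\Abb=\F[\su,\sw]$ with $\F=\Z/2\Z$, is from the complex of the unknot
(Definition~\ref{def:pairs}). Our purpose is to give a simpler proof of their
main theorem.\footnote{Notation and signs follow the October 2018 arXiv version
of \cite{AE}. The journal version names the two kinds of crossing change the
other way round. The invariant $\nu^-$ is the one called $\nu^+$ in \cite{HW}.}

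\begin{thm}[Alishahi--Eftekhary]\label{thm:main}
The following hold for all knots $K\subset S^3$.
\begin{itemize}
\item $\fl^+(K)\le u^+(K)$, $\fl^-(K)\le u^-(K)$ and $\fl(K)\le u(K)$.
\item $\fl^-(K)\ge\nu^-(K)\ge\tau(K)$ and $\fl^+(K)\ge\nu^-(-K)\ge-\tau(K)$.
Moreover, $t\,\fl^+(K)\ge\Upsilon_K(t)\ge-t\,\fl^-(K)$ for $0\le t\le1$.
\item $\fl(K)\ge\tor(K)$, the largest order of $U$-torsion in
$\mathrm{HFK}^-(K)$.
\end{itemize}
\end{thm}

The difficulty lies in the first item. For knots $K_+$ and $K_-$ whose diagrams
differ at one crossing, positive in $K_+$ and negative in $K_-$, one needs chain
maps in both directions which have the correct degrees and compose to $\sw$. We
show that these maps can be written down directly.

\begin{thm}\label{thm:diagonal}
There are doubly pointed Heegaard diagrams for $K_+$ and $K_-$ with the same
generators, and a function $\epsilon$ from the generators to $\{0,1\}$, such that
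\begin{equation}\label{eq:maps}
\begin{aligned}
\ff&:\CF(K_+)\to\CF(K_-),&\qquad \ff(\x)&=\sw^{\epsilon(\x)}\x,\\
\fg&:\CF(K_-)\to\CF(K_+),&\qquad \fg(\x)&=\sw^{1-\epsilon(\x)}\x
\end{aligned}
\end{equation}
are $\Abb$-linear chain maps of (Maslov, Alexander) bidegrees $(0,0)$ and $(0,1)$.
Both compositions are equal to multiplication by $\sw$.
\end{thm}

The two diagrams have the same curves. To pass from one to the other, a basepoint
is moved between two adjacent quadrants at an intersection point $c$, and
$\epsilon(\x)$ records whether $\x$ contains $c$. The two differentials thus count
the same disks, and the chain map property is the linear relation among the four
multiplicities of a domain at $c$. The degrees follow from the vanishing of one
minor of the intersection matrix.

In \cite{AE} the maps are extracted from cobordism maps to a two-component link.
Their compositions are computed with holomorphic triangles and squares, the extra
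basepoints are removed by further homotopies, and the degrees come from a grading
formula for link cobordisms. A second approach uses grid diagrams. Ozsv\'ath,
Stipsicz and Szab\'o \cite[Chapter 6]{OSS-grid} defined crossing change maps on
grid homology by counting pentagons, with homotopies counting hexagons. Kendall
\cite{Kendall} extended these to the filtered complex and so recovered the bound
$\fl(K)\le u(K)$. That argument needs case analyses of composite domains and of
gradings, followed by a comparison of the grid complex with $\CF(K)$. Eftekhary's
extension of the torsion bound to rational tangle replacements \cite{Eft} again
uses triangle maps. None of these steps occurs below. The only Floer theory behind
the first item of Theorem~\ref{thm:main} is the definition of $\CF(K)$ with its
gradings, and its invariance, which are already needed to state the theorem.

Two ideas are borrowed from Ozsv\'ath and Szab\'o. Our diagram is their Kauffman
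state diagram \cite{OS-alt}, with one curve replaced and the basepoints
repositioned. Their skein exact sequences \cite{OS-skein,OS-cube} already place
$K_+$ and $K_-$ on one diagram with different markings, and sort the generators by
whether they contain a given point. There the diagram has many basepoints, and the
maps and homotopies count holomorphic disks. The deduction of
Theorem~\ref{thm:main} from the crossing change maps is formal. It follows
\cite{AE}, except that we have no need to describe the torsion-free quotient of
the homology of $\CF(K)$.

Section~\ref{sec:crossing} contains the proof of Theorem~\ref{thm:diagonal}. The
first two items of Theorem~\ref{thm:main} are proved in Section~\ref{sec:bounds}
and the third in Section~\ref{sec:torsion}. Section~\ref{sec:example} works out
the trefoil.

\section{Changing a crossing by moving a basepoint}\label{sec:crossing}
We first recall the knot Floer complex \cite{OS-knot,Ras}, in the two-variable
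form of \cite{AE-sutured}. Let $(\Sigma,\alphas,\betas)$ be a Heegaard diagram of
genus $g$ for $S^3$, where $\Sigma$ is oriented as the boundary of the
$\alpha$-handlebody. Cutting either handlebody along its compressing disks gives a
ball. Two basepoints $p,z$ off the curves determine a knot $K$, the union of an
unknotted arc from $p$ to $z$ in the $\alpha$-ball and an unknotted arc from $z$
to $p$ in the $\beta$-ball. The complex $\CF(K)$ is the free $\Abb$-module on
$\Ta\cap\Tb$, with
\begin{equation}\label{eq:d}
d\x=\sum_{\y}\ \sum_{\substack{\phi\in\pi_2(\x,\y)\\ \operatorname{ind}(\phi)=1}}
\#\widehat{\mathcal M}(\phi)\,\su^{n_p(\phi)}\sw^{n_z(\phi)}\,\y .
\end{equation}
Each set $\pi_2(\x,\y)$ is non-empty. If $\mathcal D$ is the domain of
$\phi\in\pi_2(\x,\y)$, then the part of $\partial\mathcal D$ on $\alphas$ is a
$1$-chain with boundary $\y-\x$. One generic path of almost complex structures
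serves for any finite set of basepoints at once \cite[Section 3]{OS-3m}, so the
numbers $\#\widehat{\mathcal M}(\phi)$ can be kept fixed when $z$ is moved.

The Maslov grading $\mu(\x)$ is that of the singly pointed diagram
$(\Sigma,\alphas,\betas,p)$, and does not involve $z$. Up to an overall sign,
$(-1)^{\mu(\x)}$ is the local intersection number of $\Ta$ and $\Tb$ at $\x$. The
Alexander grading is determined by
\begin{equation}\label{eq:A}
A(\x)-A(\y)=n_z(\phi)-n_p(\phi)\quad\text{for }\phi\in\pi_2(\x,\y),
\qquad \sum_\x(-1)^{\mu(\x)}t^{A(\x)}=\Delta_K(t),
\end{equation}
where $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$. The variables $\su$ and
$\sw$ have bidegrees $(-2,-1)$ and $(0,1)$. The bigraded chain homotopy type of
$\CF(K)$ over $\Abb$ depends only on $K$, and not on its orientation.

\medskip
We now construct the diagram. Let $G$ be the common projection of $K_+$ and $K_-$
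to the horizontal sphere $S\subset S^3$. It is a connected four-valent graph, say
with $g-1$ vertices and $g+1$ complementary regions. Let $v$ be the vertex where
the knots differ. Arrange that one strand runs through $v$ from west to east, and
the other from south to north. The west--east strand is then the over-strand in
$K_+$ and the under-strand in $K_-$. Let $K_\times$ be the singular knot in which
these two strands meet at $v$. Since $K_\pm$ has one component, $K_\times$
consists of a \emph{first loop}, which leaves $v$ to the east and returns from the
south, and a \emph{second loop}, which leaves to the north and returns from the
west.

Let $V$ be a regular neighborhood of $G$ in $S^3$, symmetric about $S$ and
containing $K_\times$. Let $\Sigma$ be its boundary, a surface of genus $g$,
oriented as the boundary of the exterior of $V$. The sphere $S$ cuts $\Sigma$ into
an upper and a lower half along $g+1$ circles $\alpha_0,\dots,\alpha_g$, one in
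each region of $S\setminus G$. Number them so that $\alpha_0$ lies in the region at
the northwest corner of $v$, and $\alpha_1$ in the region at the northeast corner.
These regions are different, because they have opposite checkerboard colors. We
discard $\alpha_0$. The remaining curves $\alphas=\{\alpha_1,\dots,\alpha_g\}$
bound disks in $S$ which cut the exterior of $V$ into a ball.

Let $\gamma_N,\gamma_S,\gamma_E,\gamma_W\subset\Sigma$ be meridians of the four
half-edges at $v$, chosen close to $v$, and put
\[\beta_1=\gamma_E,\qquad\beta_2=\gamma_W.\]
At each of the other $g-2$ crossings take the usual curve of \cite{OS-alt}, which
bounds a saddle-shaped disk in $V$ separating the over-strand from the
under-strand. Call these curves $\beta_3,\dots,\beta_g$. Cutting $V$ along their
disks leaves a regular neighborhood $V_\times$ of $K_\times$. Now $\beta_1$ is a
meridian of the first loop and $\beta_2$ is a meridian of the second. Cutting
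along their disks as well leaves a ball $B$, a regular neighborhood of the tree
obtained by cutting both loops. Hence $(\Sigma,\alphas,\betas)$ is a Heegaard
diagram for $S^3$.

Let $c\in\alpha_1\cap\beta_1$ be the northernmost point of $\beta_1$. Place $z_+$
and $z_-$ in the two quadrants at $c$ which lie east of $\beta_1$, with $z_+$ above
$S$ and $z_-$ below it. Place $p$ on the discarded circle $\alpha_0$, just west of
$\beta_2$. See Figure~\ref{fig:local}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\draw[red,thick] (0.55,2.4)--(0.55,1) to[out=-90,in=180] (1,0.55)--(3.1,0.55);
\draw[red,thick] (0.55,-2.2)--(0.55,-1) to[out=90,in=180] (1,-0.55)--(3.1,-0.55);
\draw[red,thick] (-0.55,-2.2)--(-0.55,-1) to[out=90,in=0] (-1,-0.55)--(-3.1,-0.55);
\draw[gray,thick,dashed] (-0.55,2.4)--(-0.55,1) to[out=-90,in=0] (-1,0.55)--(-3.1,0.55);
\node[red] at (0.95,1.15) {$\alpha_1$};
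\node[gray] at (-0.95,1.15) {$\alpha_0$};
\draw[blue,thick] (1.7,0.55) arc (90:270:0.14 and 0.55);
\draw[blue,thick,dotted] (1.7,0.55) arc (90:-90:0.14 and 0.55);
\draw[blue,thick] (-1.7,0.55) arc (90:270:0.14 and 0.55);
\draw[blue,thick,dotted] (-1.7,0.55) arc (90:-90:0.14 and 0.55);
\node[blue] at (1.7,-0.9) {$\beta_1$};
\node[blue] at (-1.7,-0.9) {$\beta_2$};
\draw (0.55,1.8) arc (0:180:0.55 and 0.14);
\draw[dotted] (0.55,1.8) arc (0:-180:0.55 and 0.14);
\node at (0,2.2) {$\gamma_N$};
\draw[->,gray] (-0.9,0)--(0.9,0);
\draw[->,gray] (0,-0.9)--(0,0.9);
\node at (0.2,-0.2) {$v$};
\fill (1.7,0.55) circle (1.7pt) node[above] {$c$};
\fill (2.1,0.33) circle (1.3pt);
\node at (2.48,0.2) {$z_\pm$};
\fill (-2.2,0.55) circle (1.5pt) node[above] {$p$};
\begin{scope}[xshift=7cm]
\fill[gray!15] (-1.6,-1.6) rectangle (0,1.6);
\draw[red,thick,->] (-1.6,0)--(1.6,0) node[right] {$\alpha_1$};
\draw[blue,thick] (0,-1.6)--(0,1.6) node[above] {$\beta_1$};
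\fill (0,0) circle (1.7pt) node[above left] {$c$};
\fill (0.65,0.7) circle (1.3pt) node[right] {$z_+$};
\fill (0.65,-0.7) circle (1.3pt) node[right] {$z_-$};
\end{scope}
\end{tikzpicture}
\caption{Left: $\Sigma$ near $v$, seen from above. The point $z_+$ is on the upper
half and $z_-$ is directly below it. Right: the point $c$, seen from inside $V$.
The two shaded quadrants belong to the same region.}
\label{fig:local}
\end{figure}

\begin{lem}\label{lem:knots}
The diagram $(\Sigma,\alphas,\betas,p,z_\pm)$ represents $K_\pm$.
\end{lem}
\begin{proof}
Let $\delta_+\subset\Sigma$ be the arc which runs east from $p$ along the top of
$V$, passes directly over $v$, and ends at $z_+$. Let $\delta_-$ be the
corresponding arc along the bottom of $V$, ending at $z_-$. These arcs meet $S$
only at $p$, so they miss $\alphas$. We may therefore use a push-off of
$\delta_\pm$ as the arc in the $\alpha$-ball.

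For the arc in $B$, step radially from $z_\pm$ to $K_\times$, follow the first
loop, pass through $v$ from south to north, follow the second loop, and step
radially out to $p$ just before reaching the disk bounded by $\beta_2$. This arc
follows the path between two ends of the tree of which $B$ is a neighborhood, so
it is unknotted in $B$.

The union of the two arcs agrees with $K_\times$ away from $v$. Near $v$, its
south--north strand goes through $v$, and its west--east strand $\delta_\pm$ goes
over $v$ for $z_+$ and under $v$ for $z_-$.
\end{proof}

We use these diagrams for $\CF(K_\pm)$, with the same almost complex structures,
and write $d_\pm$ and $A_\pm$ for the differentials and the Alexander gradings.
For a generator $\x$, set $\epsilon(\x)=1$ if $c\in\x$, and $\epsilon(\x)=0$
otherwise.

\begin{lem}\label{lem:corner}
Every $\phi\in\pi_2(\x,\y)$ satisfies
$n_{z_+}(\phi)-n_{z_-}(\phi)=\epsilon(\x)-\epsilon(\y)$.
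\end{lem}
\begin{proof}
The four meridians at $v$ bound a four-holed sphere $P\subset\Sigma$ around $v$,
whose interior misses $\betas$. The open upper and lower halves of $P$ are
connected and miss $\alphas$. They are joined to each other across the arc of the
discarded circle $\alpha_0$ at the northwest corner. So the two western quadrants
at $c$ lie in one component of $\Sigma\setminus(\alphas\cup\betas)$, and they have
the same multiplicity in the domain $\mathcal D$ of $\phi$.

Direct $\alpha_1$ eastward at $c$. Seen from inside $V$, the orientation of
$\Sigma$ is counterclockwise, $\alpha_1$ points to the right, and $z_+$ is above
it. The coefficient of $\partial\mathcal D$ along $\alpha_1$ is therefore $0$ just
before $c$, and $n_{z_+}(\phi)-n_{z_-}(\phi)$ just after $c$. The first number
minus the second is the coefficient of $c$ in $\y-\x$, which is
$\epsilon(\y)-\epsilon(\x)$.
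\end{proof}

\begin{prop}\label{prop:grading}
Every generator satisfies $A_+(\x)=A_-(\x)+\epsilon(\x)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:corner} and \eqref{eq:A}, the integer
$k=A_-(\x)+\epsilon(\x)-A_+(\x)$ is independent of $\x$. Multiply by
$(-1)^{\mu(\x)}$ and sum over $\x$. Since $\sum(-1)^{\mu(\x)}=1$ and
$\sum(-1)^{\mu(\x)}A_\pm(\x)=\Delta_{K_\pm}'(1)=0$, we obtain
\[
k=\sum_{\x\ni c}(-1)^{\mu(\x)}=\pm\det(\alpha_i\cdot\beta_j)_{2\le i,j\le g}.
\]
The second equality is the expansion of the determinant: a generator containing
$c$ is a matching of $\alpha_2,\dots,\alpha_g$ with $\beta_2,\dots,\beta_g$ by
intersection points, and it is counted with its intersection sign.

Both $\gamma_N$ and $\beta_2$ are meridians of the second loop, so they cobound an
annulus in $\partial V_\times$. Removing from this annulus the copies of the
cutting disks which it contains leaves a surface in $\Sigma$. Thus
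\[
[\gamma_N]=\sum_{j=2}^g b_j[\beta_j]\in H_1(\Sigma;\Z),\qquad b_2=\pm1 .
\]
On the other hand, $\gamma_N$ meets $S$ in only two points, one on $\alpha_0$ and
one on $\alpha_1$. Hence $\sum_{j\ge2}b_j\,(\alpha_i\cdot\beta_j)=0$ for all
$i\ge2$. The columns of the matrix are linearly dependent, and $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Define $\ff$ and $\fg$ by \eqref{eq:maps}. By \eqref{eq:d}, a class
$\phi\in\pi_2(\x,\y)$ of index one contributes to $\ff(d_+\x)$ and to $d_-\ff(\x)$
the term $\#\widehat{\mathcal M}(\phi)\,\su^{n_p(\phi)}\y$, multiplied respectively
by
\[
\sw^{\,n_{z_+}(\phi)+\epsilon(\y)}\qquad\text{and}\qquad
\sw^{\,n_{z_-}(\phi)+\epsilon(\x)}.
\]
These agree by Lemma~\ref{lem:corner}. For $\fg(d_-\x)$ and $d_+\fg(\x)$ the
exponents are $n_{z_-}(\phi)+1-\epsilon(\y)$ and $n_{z_+}(\phi)+1-\epsilon(\x)$,
which agree for the same reason. So $\ff$ and $\fg$ are chain maps, and both
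compositions send $\x$ to $\sw\x$. They preserve $\mu$, since the two diagrams
share the basepoint $p$. By Proposition~\ref{prop:grading}, $\ff$ preserves the
Alexander grading and $\fg$ raises it by one.
\end{proof}

\section{Pairs of chain maps and bounding the unknotting number}\label{sec:bounds}
We say that a map has \emph{degree} $m$ if it is homogeneous of bidegree $(0,m)$.
The unknot is denoted by $O$, and $\CF(O)\simeq\Abb$ with zero differential. The
invariants of \cite{AE} are defined as follows.

\begin{defn}\label{def:pairs}
An \emph{$(m^+,m^-)$-pair} from $K$ to $K'$ consists of $\Abb$-linear chain maps
\[
\ff^+:\CF(K)\to\CF(K')\qquad\text{and}\qquad\ff^-:\CF(K')\to\CF(K),
\]
of degrees $m^+$ and $m^-$, whose compositions in both orders are chain homotopic
to $\sw^{m^++m^-}$. Minimizing $m^+$, $m^-$ and $m^++m^-$ separately over all pairs
gives $\fl^+(K,K')$, $\fl^-(K,K')$ and $\fl(K,K')$. When $K'=O$ it is omitted from
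the notation.
\end{defn}

Similarly, let $u^\pm(K,K')$ and $u(K,K')$ be defined like $u^\pm(K)$ and $u(K)$,
using sequences of crossing changes from $K$ to $K'$. The first item of
Theorem~\ref{thm:main} is the case $K'=O$ of the next statement.

\begin{thm}\label{thm:gordian}
For all knots $K$ and $K'$ we have $\fl^\pm(K,K')\le u^\pm(K,K')$ and
$\fl(K,K')\le u(K,K')$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:diagonal}, a negative crossing change gives the $(0,1)$-pair
$(\ff,\fg)$ from $K_+$ to $K_-$, and a positive one gives the $(1,0)$-pair
$(\fg,\ff)$ from $K_-$ to $K_+$. By invariance, a change of Heegaard diagram gives
a $(0,0)$-pair. Since all maps are $\Abb$-linear, pairs can be composed, and their
degrees add. A sequence with $m^+$ positive and $m^-$ negative changes therefore
gives an $(m^+,m^-)$-pair.
\end{proof}

For the second item we recall how $\CF(K)$ is related to the filtered complex
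$C=\mathrm{CFK}^\infty(K)$, in which $U^a\x$ has filtration level
$(i,j)=(-a,A(\x)-a)$. Setting $\sw=1$ and $\su=U$ turns $\CF(K)$ into
$C\{i\le0\}$, whose homology is $\F[U]$, generated in Maslov grading $0$. The same
substitution identifies the summand of $\CF(K)$ in Alexander grading $s$ with
$C\{i\le0,\,j\le s\}$. By definition, $\nu^-(K)$ is the least $s$ for which the
inclusion of this subcomplex in $C\{i\le0\}$ is onto in homology. Call a
homogeneous cycle of $\CF(K)$ \emph{generating} if it represents the generator of
$\F[U]$ after the substitution. Then $\nu^-(K)$ is the least Alexander grading of a
generating cycle.

\begin{prop}\label{prop:nu}
If there is an $(m^+,m^-)$-pair from $K$ to $K'$, then
\[
\nu^-(K)\le\nu^-(K')+m^-\qquad\text{and}\qquad\nu^-(-K)\le\nu^-(-K')+m^+ .
\]
\end{prop}
\begin{proof}
After setting $\sw=1$, the maps $\ff^+$ and $\ff^-$ are homotopy inverses. So
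$\ff^-$ takes generating cycles to generating cycles, and it shifts their Alexander
grading by $m^-$. This gives the first inequality. The complex of the mirror is the
dual complex, $\CF(-K)\simeq\operatorname{Hom}_\Abb(\CF(K),\Abb)$
\cite[Section 3.5]{OS-knot}, and dualizing preserves the degree of a map. Hence
$((\ff^-)^*,(\ff^+)^*)$ is an $(m^-,m^+)$-pair from $-K$ to $-K'$, and the second
inequality follows from the first.
\end{proof}

For a single crossing change this recovers an inequality of Bodn\'ar, Celoria and
Golla \cite{BCG}. The comparisons of $\nu^-$ with $\tau$ and $\Upsilon$ in the next
corollary are \cite[Proposition 2.3]{HW} and \cite[Proposition 4.7]{OSS-ups}. We
include their short proofs.

\begin{cor}\label{cor:nu}
We have $\fl^-(K)\ge\nu^-(K)\ge\tau(K)$ and $\fl^+(K)\ge\nu^-(-K)\ge-\tau(K)$, and
$t\,\fl^+(K)\ge\Upsilon_K(t)\ge-t\,\fl^-(K)$ for $0\le t\le1$.
\end{cor}
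\begin{proof}
Since $\nu^-(O)=0$, Proposition~\ref{prop:nu} gives $\fl^-(K)\ge\nu^-(K)$ and
$\fl^+(K)\ge\nu^-(-K)$. Let $s=\nu^-(K)$, and let $\xi\in C\{i\le0,\,j\le s\}$ be a
cycle of Maslov grading $0$ which generates $H_*(C\{i\le0\})$.

Modulo $U$, the cycle $\xi$ lies in $C\{i=0,\,j\le s\}$ and generates
$H_*(C\{i=0\})=\F$. As $\tau(K)$ is the least level containing such a cycle
\cite{OS-tau}, we get $\tau(K)\le s$. Next, $-\Upsilon_K(t)/2$ is the least $r$ for
which $C\{(1-\frac t2)i+\frac t2j\le r\}$ contains a cycle generating $H_0(C)=\F$
\cite{Liv}. The cycle $\xi$ shows that $r=ts/2$ has this property, so
$\Upsilon_K(t)\ge-ts\ge-t\,\fl^-(K)$. For the remaining inequalities, apply the
bounds $\tau\le\nu^-$ and $\Upsilon(t)\ge-t\nu^-$ to $-K$, and use
$\tau(-K)=-\tau(K)$ and $\Upsilon_{-K}=-\Upsilon_K$ \cite{OS-tau,OSS-ups}.
\end{proof}

\section{The torsion bound}\label{sec:torsion}
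Let $\widehat{\mathbb H}(K)$ be the homology of $\CF(K)/(\su=0)$, a finitely
generated graded $\F[\sw]$-module. Exchanging the two basepoints only reverses the
orientation of $K$, so this module is $\mathrm{HFK}^-(K)$, with $\sw$ in the role
of $U$. Thus $\tor(K)$ is the least $r\ge0$ such that $\sw^r$ annihilates the
torsion submodule of $\widehat{\mathbb H}(K)$.

\begin{prop}\label{prop:torsion}
For all knots $K$ and $K'$ we have $\tor(K)\le\tor(K')+\fl(K,K')$. In particular,
$\tor(K)\le\fl(K)$.
\end{prop}
\begin{proof}
Choose a pair with $m^++m^-=m=\fl(K,K')$, set $\su=0$, and let $r=\tor(K')$. If
$\xi\in\widehat{\mathbb H}(K)$ is torsion, then so is $\ff^+_*\xi$, and
$\sw^{r+m}\xi=\ff^-_*(\sw^r\,\ff^+_*\xi)=0$. For the last claim, note that
$\widehat{\mathbb H}(O)=\F[\sw]$ has no torsion.
\end{proof}

Theorem~\ref{thm:gordian}, Corollary~\ref{cor:nu} and
Proposition~\ref{prop:torsion} together prove Theorem~\ref{thm:main}.

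\section{An example}\label{sec:example}
In the diagram of Section~\ref{sec:crossing}, the curve $\beta_2$ meets $\alphas$
only once, on the circle of the region southwest of $v$. As in \cite{OS-alt}, the
generators are therefore the Kauffman states of $G$ which avoid the two regions
adjacent to the western edge at $v$. A state has $\epsilon=1$ exactly when its
marker at $v$ is in the northeast corner, between the two outgoing edges.

\begin{example}
Take the three-crossing diagram of the right-handed trefoil $K_+$, so that $K_-$ is
the unknot. There are three states $\x_0,\x_1,\x_2$. They form the familiar complex
with bigradings $(0,1)$, $(-1,0)$, $(-2,-1)$ and differential
\[d_+\x_1=\su\x_0+\sw\x_2,\qquad d_+\x_0=d_+\x_2=0.\]
By Proposition~\ref{prop:grading} and \eqref{eq:A} we have
$t^{1-\epsilon(\x_0)}-t^{-\epsilon(\x_1)}+t^{-1-\epsilon(\x_2)}=1$, so $\epsilon$
takes the values $1,1,0$. Lemma~\ref{lem:corner} then gives
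$d_-\x_1=\su\x_0+\x_2$. Cancelling $\x_1$ against $\x_2$ leaves one generator
$\x_0$ in bidegree $(0,0)$, as it must for the unknot. On homology, $\ff$ sends
$[\x_0]$ and $[\x_2]$ to $\sw[\x_0]$ and $\su[\x_0]$. It is thus the inclusion of
the ideal $\langle\su,\sw\rangle$ in $\Abb$, while $\fg$ is multiplication by $\sw$
from $\Abb$ to this ideal.
\end{example}

\end{document}
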